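# A short proof of state space collapse and the diffusion limit for fair bandwidth sharing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kang, Kelly, Lee and Williams proved multiplicative state space collapse for heavily loaded networks under weighted $\alpha$-fair bandwidth sharing. For $\alpha=1$, under a local traffic condition, they also proved that the workload converges to a reflecting Brownian motion. We give a short, self-contained proof of both theorems. It uses no fluid limits, no invariance principle and no prior theory of reflecting Brownian motion. The main observation is that the Lagrange multipliers of the allocation give an exact solution of a Skorokhod problem before any limit is taken. The proof needs no local traffic condition, and it gives full state space collapse for every $\alpha>0$.

## 1. Model and results

Vector inequalities are componentwise, a prime denotes transpose, and $\|x\|_T=\sup_{t\le T}|x(t)|$. The letter $c$ denotes constants that do not depend on the scaling parameter $r$. Paths are right-continuous with left limits, and path spaces carry the Skorokhod $J_1$ topology.

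### The network

The model and hypotheses are those of [6]. There are $J$ resources and $I$ routes. The $J\times I$ incidence matrix $A$ is nonnegative, has rank $J$, and has no zero column. Fix capacities $C_j>0$, weights $\kappa_i>0$ and $\alpha>0$.

In state $n\in\mathbb R_+^I$, the allocation $\Lambda(n)$ maximizes
$$\sum_{i:\,n_i>0}\kappa_i n_i^\alpha\,\frac{\Lambda_i^{1-\alpha}}{1-\alpha}\qquad\text{subject to }\Lambda\ge0,\ A\Lambda\le C,$$
with $\Lambda_i(n)=0$ when $n_i=0$. For $\alpha=1$ the fraction is replaced by $\log\Lambda_i$. The map $\Lambda$ is bounded, and $\Lambda(sn)=\Lambda(n)$ for $s>0$.

Let $r\to\infty$ along a sequence. Let $E_i^r,S_i^r$ be independent Poisson processes of rates $\nu_i^r,\mu_i^r$, independent of the initial state. We work only with diffusion-scaled processes, and so omit the hats used in [6]. The flow count satisfies
$$N_i^r(t)=N_i^r(0)+\frac{E_i^r(r^2t)-S_i^r(r^2\tau_i^r(t))}{r},\qquad \tau^r(t)=\int_0^t\Lambda(N^r(s))\,ds.\tag{1}$$
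The workload is $W^r=H^rN^r$, where $H^r=A(M^r)^{-1}$ and $M^r=\operatorname{diag}(\mu^r)$. With $\rho_i^r=\nu_i^r/\mu_i^r$, the heavy traffic hypothesis is:

**(H1)** $\nu^r\to\nu$ and $\mu^r\to\mu$ in $(0,\infty)^I$, and $\theta^r:=r(A\rho^r-C)\to\theta\in\mathbb R^J$.

Write $\rho,M,H$ for the limits of $\rho^r,M^r,H^r$. Then $A\rho=C$. Define
$$F(n)=\frac1{1+\alpha}\sum_i\frac{\kappa_i|n_i|^{1+\alpha}}{\mu_i\rho_i^\alpha},\qquad \Phi(w)=\min\{F(n):n\in\mathbb R^I,\ Hn\ge w\}.\tag{2}$$
The function $F$ is $C^1$, strictly convex and coercive, so for each $w\in\mathbb R^J$ there is a unique minimizer $\Delta(w)$. It is nonnegative, since replacing each $n_i$ by $|n_i|$ preserves feasibility and cost. Thus $\Delta$ is the lifting map of [6]. The hypothesis on initial states is:

**(H2)** $W^r(0)$ converges in distribution to a law $\eta$, and $N^r(0)-\Delta(W^r(0))\to0$ in probability.

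### The limit process

For $q\in\mathbb R_+^J$ put $m_i(q)=\rho_i\big((A'q)_i/\kappa_i\big)^{1/\alpha}$. The workload cone and its faces are
$$\mathcal W=\{Hm(q):q\ge0\},\qquad \mathcal W^j=\{Hm(q):q\ge0,\ q_j=0\}.$$
An *SRBM* (semimartingale reflecting Brownian motion) is a $\mathcal W$-valued process $W=W(0)+X+U$ on a filtered probability space, with $W,X,U$ continuous and adapted, such that:

- $W(0)$ has law $\eta$.
- $X$ is a Brownian motion from $0$ with drift $\theta$ and covariance $\Gamma=2H\operatorname{diag}(\nu)H'$, and $X(t)-\theta t$ is a martingale.
- Each $U_j$ starts at $0$, is nondecreasing, and increases only when $W\in\mathcal W^j$.

**Theorem 1.** *Assume (H1) and (H2). For all $\alpha>0$ and $T>0$, we have $\|N^r-\Delta(W^r)\|_T\to0$ in probability.*

**Theorem 2.** *Assume (H1), (H2) and $\alpha=1$. Then an SRBM $W$ exists, it is unique in law, and $(W^r,N^r)\Rightarrow(W,\Delta(W))$.*

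These contain the two main theorems of [6]. Theorem 5.1 there is Theorem 1 with the error divided by $1\vee\|N^r\|_T$. Theorem 5.2 there is Theorem 2 under the *local traffic condition*, which requires each resource to have a route using only that resource.

### Previous work

The proof in [6] combines the fluid analysis of Kelly and Williams [8] with Bramson's method [3]. It then applies three substantial results on reflected processes [5, 7, 14].

Ye and Yao [15] removed the local traffic condition by a geometric analysis of the cone. Vlasiou, Zhang and Zwart [12] treated a class of phase-type sizes under unweighted proportional fairness. Both proofs go through fluid limits and their uniform attraction to the invariant states.

Shah, Tsitsiklis and Zhong [10] obtained full state space collapse for $\alpha\ge1$ by combining Theorem 5.1 of [6] with a maximal inequality. Wang, Maguluri, Srikant and Ying [13] proved a multiplicative collapse for $\alpha=1$ without fluid limits. Their result concerns stationary distributions rather than sample paths.

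### What is new

The main contribution is the proof. Three elementary deterministic lemmas replace the following ingredients.

| Ingredient of the proof in [6] | Replacement |
|---|---|
| Continuity of $\Lambda$ and classification of invariant states [8] | One identity (Lemma 1) |
| Fluid limit theorem, uniform attraction [8], approximation on shifted intervals [3] | A look back from a maximum (Lemma 2) |
| Boundary analysis, using local traffic or the geometry of [15] | Exact complementary slackness |
| Oscillation inequality [14], invariance principle [7], existence and uniqueness [5] | Two uses of the chain rule (Lemma 3) |

We quote only textbook facts:

- A concave maximization with linear constraints has Lagrange multipliers at any maximizer where the objective is differentiable.
- A finite convex function is continuous, and is differentiable wherever its subgradient is unique [9].
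- The functional central limit theorem for Poisson processes holds, as do the portmanteau, continuous mapping and random time change theorems [1].
- Lévy's characterization of Brownian motion.

To my knowledge, Theorem 1 is new for $\alpha<1$. So is the by-product in Section 6, which reduces the conjectured diffusion limit for $\alpha\ne1$ to uniqueness in law. We do not revisit the product form theorem of [6], which concerns the limit process alone.

Several ideas are borrowed. The function $F$ is from [2], and the functions $h$ and $D$ below are, up to notation, from [8]. For $\alpha=1$, comparing a state with the cone point built from its multipliers appears in [13]. Lemma 2 is a form of the classical principle that a strict Lyapunov function tolerates small perturbations. Estimate (10) uses Tanaka's argument for normal reflection in a convex set [11].

## 2. Prices

**The function $\Phi$.** By (2), $\Phi$ is finite, convex, nondecreasing, and positive on $\mathbb R_+^J\setminus\{0\}$. The maps $\Phi$ and $\Delta$ are positively homogeneous of degrees $1+\alpha$ and $1$.

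If $w_k\to w$, then $\Delta(w_k)$ is bounded. Each of its limit points is feasible for $w$ and has cost $\Phi(w)$. Hence $\Delta$ is continuous.

Let $H^+$ be a right inverse of $H$. Then $\Phi(w+v)\le F(\Delta(w)+H^+v)$ for all $v$, with equality at $v=0$. So the only subgradient of $\Phi$ at $w$ is $(H^+)'\nabla F(\Delta(w))$. Thus $\Phi$ is $C^1$, and $\nabla\Phi\ge0$.

For $q\ge0$, direct calculation gives $\nabla F(m(q))=H'q$. If $Hn\ge Hm(q)$, convexity therefore gives
$$F(n)\ge F(m(q))+q\cdot H(n-m(q))\ge F(m(q)).$$
It follows that
$$\Delta(Hm(q))=m(q),\qquad \nabla\Phi(Hm(q))=q.\tag{3}$$

**The multipliers.** Let $b(n)=M(\rho-\Lambda(n))$ be the limiting drift. It is bounded.

When $n_i>0$, the marginal utility of route $i$ is infinite at $\Lambda_i=0$. Since the positive vector $\rho$ is feasible, this forces $\Lambda_i(n)>0$. So there are Lagrange multipliers, or *prices*, $p(n)\ge0$ with $\kappa_i(n_i/\Lambda_i(n))^\alpha=(A'p(n))_i$ whenever $n_i>0$, and
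$$Hb(n)=C-A\Lambda(n)\ge0,\qquad p(n)\cdot Hb(n)=0.\tag{4}$$
Fix a choice with $p(0)=0$ and $p(sn)=s^\alpha p(n)$ for $s>0$. We need no regularity of $p$, because each $N^r$ has a countable state space.

Define
$$n^*=m(p(n)).$$
Then $(sn)^*=sn^*$. With $d_i=((A'p(n))_i/\kappa_i)^{1/\alpha}$, we have
$$n_i=d_i\Lambda_i(n),\qquad n_i^*=d_i\rho_i\tag{5}$$
for every $i$, including those with $n_i=0$.

Prices are bounded on bounded sets. Indeed, if $p_j(n)>0$, then $(A\Lambda(n))_j=(A\rho)_j$ by (4). So some $i$ with $A_{ji}>0$ has $\Lambda_i(n)\ge\rho_i$, and then
$$A_{ji}\,p_j(n)\le\kappa_id_i^\alpha\le\kappa_i(n_i/\rho_i)^\alpha.$$

**Measuring collapse.** For $n\ge0$ put
$$h(n)=F(n)-\Phi(Hn)\ge0,\qquad D(n)=-\nabla F(n)\cdot b(n).$$
The function $h$ is $C^1$. Since $\nabla\Phi\ge0$ and $Hb\ge0$,
$$\nabla h(n)\cdot b(n)\le-D(n).\tag{6}$$

**Lemma 1.** *We have $D\ge0$. Along any bounded sequence of states $n\in\mathbb R_+^I$, the following are equivalent:*

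1. $h(n)\to0$;
2. $D(n)\to0$;
3. $n-n^*\to0$;
4. $n-\Delta(Hn)\to0$.

*Proof.* By (4), $\nabla F(n^*)\cdot b(n)=p(n)\cdot Hb(n)=0$. Writing $\Lambda=\Lambda(n)$ and using (5),
$$D(n)=(\nabla F(n^*)-\nabla F(n))\cdot b(n)=\sum_i\kappa_i\Big(\frac{d_i}{\rho_i}\Big)^{\alpha}(\rho_i^\alpha-\Lambda_i^\alpha)(\rho_i-\Lambda_i).\tag{7}$$
Every summand is nonnegative.

$(1\Rightarrow2)$ For $s>0$, the inequality $Hb(n)\ge0$ gives $F(n+sb(n))\ge\Phi(Hn)$. Hence
$$-h(n)\le F(n+sb(n))-F(n)=-sD(n)+o(s)\qquad(s\downarrow0),$$
uniformly for bounded $n$. Divide by $s$, pass along the sequence, and then let $s\downarrow0$.

$(2\Rightarrow3)$ The pair $(d,\Lambda)$ stays bounded. By (7), each of its limit points satisfies $d_i(\rho_i-\Lambda_i)=0$ for all $i$. By (5), $n^*-n\to0$.

$(3\Rightarrow4)$ By (3), $n^*=\Delta(Hn^*)$, and $\Delta$ is uniformly continuous on bounded sets.

$(4\Rightarrow1)$ We have $h(n)=F(n)-F(\Delta(Hn))$, and $F$ is uniformly continuous on bounded sets. ∎

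## 3. Two lemmas about deterministic paths

Let $K=\{n\in\mathbb R_+^I:|n|\le1\}$. The first lemma holds on time intervals of any length.

**Lemma 2.** *Let $z_k:[0,T_k]\to K$ be step functions with finitely many jumps, and let $\delta_k\to0$. Suppose that*
$$\Big|z_k(t)-z_k(s)-\int_s^tb(z_k(v))\,dv\Big|\le\delta_k\qquad\text{whenever }0\le t-s\le1.\tag{8}$$
*If $h(z_k(0))\to0$, then $\max_th(z_k(t))\to0$.*

*Proof.* Let $t_k$ maximize $h(z_k(\cdot))$. If the conclusion fails, then along a subsequence $z_k(t_k)\to n$ with $h(n)>0$.

Let $B$ be the intersection of $K$ with a ball about $n$, small enough that $\inf_Bh>0$. Lemma 1 gives $\inf_BD>0$. Since $\nabla h$ is continuous and $b$ is bounded, (6) lets us shrink the ball and find $\gamma>0$ with
$$\nabla h(y)\cdot b(\tilde y)\le-\gamma\qquad\text{for all }y,\tilde y\in B.$$

By (8) and the boundedness of $b$, there is $\ell\in(0,1]$ such that, for large $k$, the path $z_k$ lies in $B$ throughout $[(t_k-\ell)\vee0,\,t_k]$. For large $k$ we also have $z_k(0)\notin B$, so $t_k>\ell$. The mean value theorem gives $y_k\in B$ with
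$$0\le h(z_k(t_k))-h(z_k(t_k-\ell))=\nabla h(y_k)\cdot\big(z_k(t_k)-z_k(t_k-\ell)\big)\le-\gamma\ell+c\,\delta_k,$$
where the last step uses (8). This is false for large $k$. ∎

Call a pair of paths $(x,u)$ a *solution* (of the Skorokhod problem) if $u$ is continuous and nondecreasing, $u(0)=0$, and
$$x(t)+u(t)\in\mathcal W\ \text{ for all }t,\qquad\int_0^\infty\nabla\Phi(x+u)\cdot du=0.\tag{9}$$
By (3), $\mathcal W^j=\{w\in\mathcal W:\partial_j\Phi(w)=0\}$. So the integral condition says exactly that each $u_j$ increases only when $x+u\in\mathcal W^j$. Solutions remain solutions under multiplication by a positive constant, under stopping, and under continuous increasing bijections of time.

**Lemma 3.**

(a) *There is a constant $c$ such that $|u(T)|\le c\|x\|_T$ for every solution and every $T$.*

(b) *A locally uniform limit of solutions is a solution.*

(c) *Let $\alpha=1$, and let $\mathcal X$ be the set of paths $x$ for which a solution $(x,u)$ exists. Then $u=:\Psi(x)$ is unique, $\mathcal X$ is closed, and $x\mapsto x+\Psi(x)$ is continuous on $\mathcal X$.*

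*Proof.* (a) We may assume $u(T)\ne0$ and rescale so that $\sum_ju_j(T)=1$. Let $a>0$ be the minimum of $\Phi$ on the unit simplex. By the chain rule and (9),
$$a\le\Phi(u(T))=\int_0^T\big(\nabla\Phi(u)-\nabla\Phi(x+u)\big)\cdot du\le\|\nabla\Phi(u)-\nabla\Phi(x+u)\|_T.$$
Here $\|u\|_T\le1$, and $\nabla\Phi$ is uniformly continuous on the ball of radius $2$. So $\|x\|_T$ is at least a positive constant that depends only on $\Phi$.

(b) By (3), $\mathcal W=\{w:w=Hm(\nabla\Phi(w))\}$, which is closed. Suppose solutions $(x_k,u_k)$ converge locally uniformly to $(x,u)$. Then $q_k=\nabla\Phi(x_k+u_k)$ converges locally uniformly to $q=\nabla\Phi(x+u)$, and $u_k(T)$ is bounded. Approximating $q$ uniformly on $[0,T]$ by step functions gives
$$\int_0^Tq\cdot du=\lim_k\int_0^Tq_k\cdot du_k=0.$$

(c) For $\alpha=1$ we have $Hm(q)=Gq$, where $G=A\operatorname{diag}\big(\rho_i/(\mu_i\kappa_i)\big)A'$ is symmetric and positive definite. By (3), $\nabla\Phi(w)=G^{-1}w$ on $\mathcal W$.

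Take two solutions $(x,u)$ and $(\tilde x,\tilde u)$. Put $q=G^{-1}(x+u)\ge0$, $\tilde q=G^{-1}(\tilde x+\tilde u)\ge0$ and $v=u-\tilde u$. By (9),
$$(q-\tilde q)\cdot dv=-q\cdot d\tilde u-\tilde q\cdot du\le0.$$
Therefore
$$\tfrac12\,v(t)'G^{-1}v(t)=\int_0^tG^{-1}v\cdot dv\le-\int_0^tG^{-1}(x-\tilde x)\cdot dv.$$
Since $u$ and $\tilde u$ are monotone, (a) bounds the total variation of $v$, and we obtain
$$\|u-\tilde u\|_T^2\le c\,\|x-\tilde x\|_T\,\big(\|x\|_T+\|\tilde x\|_T\big).\tag{10}$$
In particular $u$ is determined by $x$.

Now let $x_k\in\mathcal X$ and $x_k\to x$ in $J_1$. This means that $x_k\circ\lambda_k\to x$ locally uniformly for some time changes $\lambda_k$ tending uniformly to the identity. By (10), the paths $\Psi(x_k)\circ\lambda_k=\Psi(x_k\circ\lambda_k)$ form a locally uniform Cauchy sequence. By (b), $x\in\mathcal X$ and their limit is $\Psi(x)$. This proves closedness and continuity. ∎

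## 4. Proof of Theorem 1

Centering the Poisson processes in (1) gives
$$N^r(t)=N^r(0)+\xi^r(t)+r\int_0^t\big(\nu^r-M^r\Lambda(N^r(s))\big)\,ds.\tag{11}$$
Here $\xi_i^r(t)=\hat E_i^r(t)-\hat S_i^r(\tau_i^r(t))$, with $\hat E^r(t)=(E^r(r^2t)-\nu^rr^2t)/r$ and $\hat S^r(t)=(S^r(r^2t)-\mu^rr^2t)/r$.

By the functional central limit theorem, $(\hat E^r,\hat S^r)$ converges in distribution to a pair of independent Brownian motions with covariances $\operatorname{diag}(\nu)$ and $\operatorname{diag}(\mu)$. The $\tau^r$ are uniformly Lipschitz. So, for fixed $T$, the variables $\|\xi^r\|_T$ are tight, and the largest oscillation of $\xi^r$ over subintervals of $[0,T]$ of length $1/r$ tends to $0$ in probability.

**Step 1: multiplicative collapse.** By (11) and (H1),
$$\delta^r:=\sup_{\substack{0\le s\le t\le T\\ t-s\le1/r}}\Big|N^r(t)-N^r(s)-r\int_s^tb(N^r(v))\,dv\Big|\to0\quad\text{in probability.}$$
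Put $R^r=1\vee\|N^r\|_T$ and
$$z^r(t)=N^r(R^rt/r)/R^r,\qquad 0\le t\le rT/R^r.$$
This is a step function with values in $K$. An interval of length at most $R^r/r$ splits into at most $2R^r$ intervals of length at most $1/r$. Since $b$ is invariant under scaling, $z^r$ satisfies (8) with error $2\delta^r$.

Because $H^r\to H$, we have $\Delta(H^rn)-\Delta(Hn)\to0$ uniformly on $K$. So (H2) and Lemma 1 give $h(z^r(0))\to0$ in probability. Lemma 2 then gives $\max_th(z^r(t))\to0$ in probability. (To apply the deterministic lemmas, put all systems on one probability space and pass to almost surely convergent subsequences.)

By Lemma 1 again, $z^r-\Delta(Hz^r)$ and $z^r-(z^r)^*$ tend to $0$ uniformly, in probability. Set $e^r=W^r-H(N^r)^*$. By homogeneity,
$$\frac{\|N^r-\Delta(W^r)\|_T+\|e^r\|_T}{R^r}\to0\quad\text{in probability.}\tag{12}$$
This already proves Theorem 5.1 of [6].

**Step 2: an exact Skorokhod problem.** Multiplying (11) by $H^r$ gives $W^r=x^r+U^r$, where
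$$x^r(t)=W^r(0)+H^r\xi^r(t)+\theta^rt,\qquad U^r(t)=r\int_0^t\big(C-A\Lambda(N^r(s))\big)\,ds.$$
Put $y^r=x^r-e^r$. Then $y^r+U^r=Hm(p(N^r))\in\mathcal W$, and (3) gives $\nabla\Phi(y^r+U^r)=p(N^r)$. By (4), $U^r$ is nondecreasing and $p(N^r)\cdot dU^r=0$. Hence, for every $r$,
$$(y^r,U^r)\text{ is a solution of (9).}\tag{13}$$

**Step 3: removing the denominator.** Since $A$ is nonnegative and has no zero column, $|N^r|\le c|W^r|$. By (13) and Lemma 3(a),
$$R^r\le1+c\|x^r+U^r\|_T\le1+c\|x^r\|_T+c\|e^r\|_T.$$
By (12), the last term is at most $R^r/2$ with probability tending to one. The variables $\|x^r\|_T$ are tight, so the $R^r$ are tight. Hence the numerator in (12) tends to $0$ in probability. ∎

## 5. Proof of Theorem 2

For every $\alpha$ and $T$, we have shown that $\|N^r\|_T$ is tight and that $\|e^r\|_T\to0$ in probability. Dividing (11) by $r$ therefore shows that $\tau^r(t)\to\rho t$ locally uniformly, in probability.

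By the random time change theorem, $\xi^r$ converges jointly with $W^r(0)$ to a Brownian motion independent of the limiting initial state. Its covariance is $\operatorname{diag}(\nu_i+\mu_i\rho_i)=2\operatorname{diag}(\nu)$. Thus, for every $\alpha$,
$$x^r\Rightarrow x\quad\text{and}\quad y^r\Rightarrow x,\qquad x=W_0+X.\tag{14}$$
Here $W_0$ has law $\eta$, and $X$ is an independent Brownian motion from $0$ with drift $\theta$ and covariance $\Gamma$.

Now let $\alpha=1$. By (13), $y^r\in\mathcal X$ and $U^r=\Psi(y^r)$. The set $\mathcal X$ is closed, so the portmanteau theorem gives $x\in\mathcal X$ almost surely. By Lemma 3(c) and the continuous mapping theorem,
$$W^r=y^r+\Psi(y^r)+e^r\ \Rightarrow\ W:=x+\Psi(x).$$
Theorem 1 and the continuity of $\Delta$ give $(W^r,N^r)\Rightarrow(W,\Delta(W))$.

By uniqueness, $\Psi(x)(t)=\Psi(x(\cdot\wedge t))(t)$. So $\Psi(x)$ is adapted to the completed filtration of $x$, and $W$ is an SRBM for that filtration.

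Finally, let $\tilde W=\tilde W(0)+\tilde X+\tilde U$ be any SRBM, and put $\tilde x=\tilde W(0)+\tilde X$. Then $(\tilde x,\tilde U)$ solves (9), so $\tilde W=\tilde x+\Psi(\tilde x)$. By Lévy's characterization, the martingale condition makes $\tilde X$ independent of $\tilde W(0)$. Thus $\tilde x$ has the law of $x$, and $\tilde W$ has the law of $W$. ∎

## 6. A by-product for every $\alpha$

This section is not needed for Theorems 1 and 2. Conjecture 5.1 of [6] asserts that $W^r$ converges to an SRBM for every $\alpha$. When $\alpha\ne1$, the faces of $\mathcal W$ can be curved and can meet in cusps. Costantini [4] gives sufficient conditions for uniqueness in law in piecewise smooth cones, but leaves tightness and the identification of limit points open. Our argument supplies these two steps in general.

**Theorem 3.** *Assume (H1) and (H2). For every $\alpha>0$, the sequence $(W^r,N^r)$ is tight, and every limit point has the form $(W,\Delta(W))$ with $W$ an SRBM. In particular an SRBM exists, and Conjecture 5.1 of [6] holds whenever it is unique in law.*

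*Proof.* We first claim that for all $L,\varepsilon>0$ there is $\delta>0$ with the following property. If $(x,u)$ is a solution, $\|x\|_t\le L$, and $|x-x(s)|\le\delta$ on $[s,t]$, then $|u(t)-u(s)|\le\varepsilon$.

By the chain rule and (9),
$$\Phi(x(s)+u(t))-\Phi(x(s)+u(s))=\int_s^t\big[\nabla\Phi(x(s)+u(v))-\nabla\Phi(x(v)+u(v))\big]\cdot du(v).$$
Lemma 3(a) gives $|u(t)|\le cL$, so the right side tends to $0$ uniformly as $\delta\to0$.

If the claim fails, take counterexamples with $\delta\to0$. Along a subsequence, $(x+u)(s)\to w_0$ and $(x+u)(t)\to w_1$. These are distinct points of $\mathcal W$ with $w_1\ge w_0$ and $\Phi(w_1)=\Phi(w_0)$. Then $\Delta(w_1)$ is also a minimizer for $w_0$, so $\Delta(w_1)=\Delta(w_0)$. But $H\Delta(w)=w$ on $\mathcal W$ by (3), so $w_1=w_0$. This contradiction proves the claim.

By the claim, (13) and (14), the pairs $(y^r,U^r)$ are tight, and their limit points $(x,U)$ are continuous. Lemma 3(b) and invariance under time changes show that the set of solutions is $J_1$-closed. So $(x,U)$ is almost surely a solution. Along the corresponding subsequence, $(x^r,U^r)\Rightarrow(x,U)$ and $(W^r,N^r)\Rightarrow(W,\Delta(W))$, with $W=x+U$.

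It remains to check the martingale condition. By (11), $\xi^r$ is the Dynkin martingale of the Markov chain $N^r$. This chain has jumps of size $1/r$ at total rate at most $cr^2$, so $\mathbb E|\xi^r(t)|^2\le ct$. The pair $(x^r,U^r)$ is adapted to the filtration of $N^r$. Hence, for $s<t$ and any bounded continuous function $f$ of finitely many path values at times at most $s$,
$$\mathbb E\big[f(x^r,U^r)\,\big(x^r(t)-x^r(s)-\theta^r(t-s)\big)\big]=0.$$
The second moment bound lets us pass to the limit. Thus $x(t)-x(0)-\theta t$ is a martingale in the filtration of $(x,U)$, and $W$ is an SRBM. ∎

We do not prove uniqueness in law for $\alpha\ne1$.
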